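\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{enumitem,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\wh}{\widehat}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ltwo}{\ell^{2}(\bbZ_{+})}
\newcommand{\Gam}{\mathit{\Gamma}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsech}{arcsech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
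\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral density by approximate diagonalisation]
{The spectral density of Hankel matrices with jumps, by approximate diagonalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2019, E.~Fedele found the distribution of the singular values and eigenvalues
of truncated Hankel matrices with piecewise continuous symbols, and showed that it
is the same for a large class of truncations. We give a short elementary proof, in
which approximate singular vectors are written down and the corresponding singular
values are counted. Widom's formula for the Hilbert matrix is obtained along the
way, and the assumptions on the truncation are slightly relaxed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

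\subsection{General setting and earlier results}
A bounded function $\omega$ on the unit circle $\bbT$ defines the Hankel matrix
\[
\Gam(\wh\omega)=\{\wh\omega(j+k)\}_{j,k\geq0},\qquad
\wh\omega(n)=\int_0^{2\pi}\omega(e^{i\theta})e^{-in\theta}\,\frac{d\theta}{2\pi},
\]
whose norm on $\ltwo$ is at most $\|\omega\|_\infty$. We write $\omega\in PC(\bbT)$
if the one-sided limits $\omega(z\pm)=\lim_{\theta\downarrow0}\omega(ze^{\pm i\theta})$
exist at every $z\in\bbT$, and then put
\[
\kappa_z=\kappa_z(\omega)=\tfrac12\bigl(\omega(z+)-\omega(z-)\bigr),\qquad
\Omega=\{z\in\bbT:\kappa_z\neq0\}.
\]
The set $\Omega$ may be infinite. However, for each $\eps>0$ only finitely many
points have $\abs{\kappa_z}>\eps$, since otherwise a one-sided limit would fail to
exist at an accumulation point. If
\begin{equation}\label{eqn:symm}
\omega(\overline v)=\overline{\omega(v)},\qquad v\in\bbT,
\end{equation}
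then $\Gam(\wh\omega)$ is self-adjoint and $\kappa_{\overline z}=-\overline{\kappa_z}$.

\begin{example*}
The symbol $\gamma(e^{i\theta})=i\pi^{-1}e^{-i\theta}(\pi-\theta)$,
$0\leq\theta<2\pi$, has a single jump, and
\begin{equation}\label{eqn:gamma}
\kappa_1(\gamma)=i,\qquad \wh\gamma(n)=\frac1{\pi(n+1)},\quad n\geq0.
\end{equation}
Thus $\Gam(\wh\gamma)$ is the Hilbert matrix.
\end{example*}

For a compact operator $X$ and $t>0$, let $\sfn(t;X)$ be the number of singular
values of $X$ greater than $t$. If $X$ is self-adjoint, let $\sfn_\pm(t;X)$ be the
number of eigenvalues of $\pm X$ greater than $t$. Widom \cite{Widom} showed that
the $N\times N$ section of the Hilbert matrix has $(\sfc(t)+o(1))\log N$ eigenvalues
above $t$, where (with the normalisation corrected in \cite{Fedele})
\[
\sfc(t)=\pi^{-2}\arcsech t\quad(0<t\leq1),\qquad \sfc(t)=0\quad(t>1).
\]
Fedele \cite{Fedele} extended this to all symbols in $PC(\bbT)$ and to general
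truncations. His proof combines Widom's theorem with an invariance principle and
with versions of the localisation and symmetry principles of Pushnitski and Yafaev
\cite{PY1,PY2}. The last two rest on uniform trace norm estimates for Hankel
operators with Poisson-smoothed symbols.

For finitely many jumps, under a H\"older condition, Fedele and Gebert \cite{FG}
computed the traces of powers of the square sections, again starting from Widom's
result. Pushnitski \cite{Push} obtained the density for matrices with homogeneous
kernels, the Hilbert matrix among them, from Szeg\H{o}'s limit theorem. The related
determinants are studied in \cite{FG,Otte,GK}. The purpose of this paper is to prove
Fedele's theorems directly, without using any of these results.

\subsection{Schur--Hadamard multipliers}
Given a bounded function $\tau$ on $[0,\infty)^2$ and a matrix $X$, we denote by
$\tau_N\star X$ the matrix with entries $\tau(j/N,k/N)X_{jk}$. Our assumptions are:
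\begin{enumerate}[label=(\Alph*)]
\item\label{A} there is $M$ such that
$\|\tau_N\star\Gam(\wh\phi)\|\leq M\|\phi\|_\infty$ for all $N\geq1$ and
$\phi\in L^\infty(\bbT)$;
\item\label{B} $\tau(x,y)\to1$ as $x+y\to0$;
\item\label{C} $\tau(x,y)\to0$ as $x+y\to\infty$.
\end{enumerate}
For instance, they hold for $\tau(x,y)=f(x)f(y)$ whenever $f$ is bounded,
$f(0)=f(0+)=1$ and $f(\infty)=0$. The indicator function of $[0,1)$ gives the
$N\times N$ section, and $f(x)=e^{-x}$ gives Abel summation.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:sd}
Suppose that $\omega\in PC(\bbT)$ and that \ref{A}--\ref{C} hold. Then the operators
$\tau_N\star\Gam(\wh\omega)$ are compact and, for every $t>0$,
\begin{equation}\label{eqn:sd}
\lim_{N\to\infty}\frac{\sfn(t;\tau_N\star\Gam(\wh\omega))}{\log N}
=\sum_{z\in\Omega}\sfc\bigl(t/\abs{\kappa_z}\bigr).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sdsa}
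Suppose in addition that \eqref{eqn:symm} holds and that
$\tau(x,y)=\overline{\tau(y,x)}$. Then, for every $t>0$,
\begin{equation}\label{eqn:sdsa}
\lim_{N\to\infty}\frac{\sfn_\pm(t;\tau_N\star\Gam(\wh\omega))}{\log N}
=\sum_{\substack{z\in\Omega\\ \im z>0}}\sfc\bigl(t/\abs{\kappa_z}\bigr)
+\sum_{\substack{z\in\{1,-1\}\\ \pm(-i\kappa_z)>0}}\sfc\bigl(t/\abs{\kappa_z}\bigr).
\end{equation}
\end{theorem}

On any half-line $t\geq t_0>0$ only finitely many terms of these sums are non-zero.
The right-hand sides are therefore continuous in $t>0$.

\subsection{Remarks}
\begin{enumerate}[label=(\alph*)]
\item These are Theorems 1.1 and 1.2 of \cite{Fedele}, under weaker hypotheses.
There the maps $X\mapsto\tau_N\star X$ are uniformly bounded on all bounded operators
(on bounded Hankel matrices in Proposition 1.4), which implies \ref{A}. Moreover,
the limits in \ref{B} and \ref{C} are required there to hold at a logarithmic rate.
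Here no rate is needed.

\item The facts that we use without proof are the inequalities of Weyl and Hilbert,
the Fourier transform of $\sech$, the Poisson summation formula and the Weierstrass
approximation theorem.

\item Several ideas are borrowed. The approximation of the symbol by rotated copies
of $\gamma$ goes back to Power \cite{Power}; see also \cite[Ch.~10]{Peller}. Fedele
uses it as well, and he also compares truncations in the Hilbert--Schmidt norm.
The passage to a convolution in the variable $\log j$ is classical
\cite{dBW,Widom}. Replacing a convolution by a periodic one, and discarding errors
of the kind allowed in Section~\ref{sec:abstract}, are standard for Toeplitz
matrices \cite{Gray,Tyr}. Summation by parts is used to separate different jumps in
\cite[Ch.~10]{Peller} and \cite{FG}.

\item The argument closest to ours is that of \cite{Push}. It factorises the matrix
through the sequences $j^{-1/2+i\xi}$, $\xi\in\bbR$, and compares their inner
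products with integrals, before passing to traces of powers and Szeg\H{o}'s theorem.
We restrict $\xi$ to a lattice and add one modulation for each jump. The sequences
then become almost orthonormal, and the spectrum can be read off.
\end{enumerate}

\subsection{Outline of the proofs}
The kernel $1/\pi(x+y)$ on $(0,\infty)$ multiplies $x^{-1/2+i\xi}$ by
$\sech(\pi\xi)$. On an interval of logarithmic length $L\sim\log N$, these functions
are orthogonal when $\xi$ runs over $2\pi L^{-1}\bbZ$. A jump at $z$ modulates them
by $\overline z^{\,j}$. This suggests that the singular values of
$\tau_N\star\Gam(\wh\omega)$ behave like the numbers
\[
\abs{\kappa_z}\sech(2\pi^2m/L),\qquad z\in\Omega,\quad m\in\bbZ,
\]
and counting these numbers gives \eqref{eqn:sd}. Section~\ref{sec:abstract} describes
the errors that do not affect the count. Section~\ref{sec:model} carries out the
diagonalisation for a model matrix with finitely many jumps, treating all the jumps
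at once. The two theorems are deduced in Sections~\ref{sec:sd} and~\ref{sec:sdsa}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abstract properties of the counting functions}\label{sec:abstract}

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Hilbert's inequality, which is
the bound $\|\Gam(\wh\gamma)\|\leq1$, shows that
\begin{equation}\label{eqn:hilbert}
\abs{X_{jk}}\leq\frac{\delta}{j+k+1}\ \text{ for all }j,k\geq0
\quad\Longrightarrow\quad\|X\|\leq\pi\delta.
\end{equation}
Weyl's inequalities \cite{BS} state that, for compact $Y,Z$ and $u,s>0$,
\begin{equation}\label{eqn:weyl}
\sfn(u+s;Y+Z)\leq\sfn(u;Y)+\sfn(s;Z),
\end{equation}
and that the same holds for $\sfn_\pm$ when $Y,Z$ are self-adjoint.

\begin{lemma}\label{lem:pert}
Let $X_N,Y_N$ be compact operators and let $0<s<t$. Suppose that
\[
X_N-Y_N=S_N+T_N,\qquad \limsup_{N\to\infty}\|S_N\|<s,\qquad \|T_N\|_2^2=o(\log N).
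\]
Then
\[
\sfn(t+s;Y_N)-o(\log N)\leq\sfn(t;X_N)\leq\sfn(t-s;Y_N)+o(\log N).
\]
If $X_N,Y_N$ are self-adjoint, then $\sfn$ may be replaced by $\sfn_\pm$.
\end{lemma}

\begin{proof}
Put $Z_N=X_N-Y_N$, and choose $\delta>0$ with $\|S_N\|<s-\delta$ for large $N$. Then
\[
\sfn(s;Z_N)\leq\sfn(\delta;T_N)\leq\delta^{-2}\|T_N\|_2^2=o(\log N).
\]
Now apply \eqref{eqn:weyl} to $X_N=Y_N+Z_N$ and to $Y_N=X_N-Z_N$. In the self-adjoint
case use also $\sfn_\pm(s;Z_N)\leq\sfn(s;Z_N)$; the operators $S_N,T_N$ need not be
self-adjoint.
\end{proof}

We write $X_N\approx Y_N$ if $X_N-Y_N=S_N+T_N$ with $\|S_N\|\to0$ and
$\|T_N\|_2^2=o(\log N)$. This is an equivalence relation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate diagonalisation of the model operator}\label{sec:model}

Fix a finite set $F\subset\bbT$, closed under complex conjugation, and numbers
$a_z\in\bbC$, $z\in F$. The model operator is the matrix $A$ with entries
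\begin{equation}\label{eqn:model}
A_{jk}=\frac{p(j+k)}{\pi(j+k+1)},\qquad p(n)=\sum_{z\in F}a_z\overline z^{\,n}.
\end{equation}
Let $J$ be the $F\times F$ matrix with $J_{z,\overline z}=a_z$ and all other entries
zero. For large $N$ put
\[
K=\lceil\log N\rceil^3,\qquad K'=\lfloor N/K\rfloor,\qquad
W=\{K,\dots,K'-1\},\qquad L=\log(K'/K).
\]
This choice gives $\log K=o(\log N)$, $L/\log N\to1$ and $L^2/K\to0$. Finally, put
\[
\xi_m=2\pi m/L,\qquad d_m=\sech(\pi\xi_m),\qquad D_N=\diag\{d_m\}_{\abs m\leq L^2}.
\]
In this section, constants may depend on $F$, $(a_z)$ and $\tau$, but on nothing else.

\begin{proposition}\label{prop:model}
Let $\tau$ satisfy \ref{B} and \ref{C}. Then $\tau_N\star A$ is compact, and for large
$N$ there are isometries $V_N$ into $\ltwo$ such that
\[
\tau_N\star A\approx V_N(J\otimes D_N)V_N^*.
\]
\end{proposition}

\begin{proof}
The sequence $p$ is bounded. Hence, by \ref{C} and \eqref{eqn:hilbert}, the operator
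$\tau_N\star A$ is the norm limit of its finite sections, and so it is compact.

\smallskip
\noindent\textit{Step 1. Removing the multiplier.}
Let $B_N$ have entries $p(j+k)/(\pi(j+k))$ on $W\times W$ and zero elsewhere. We claim
that $\tau_N\star A\approx B_N$. The difference has entries $\rho_N(j,k)A_{jk}$, where
\[
\rho_N(j,k)=
\begin{cases}
\tau(j/N,k/N)-1-(j+k)^{-1},&(j,k)\in W\times W,\\
\tau(j/N,k/N),&\text{otherwise}.
\end{cases}
\]
On $W\times W$ we have $2K\leq j+k\leq2N/K$, so $\rho_N\to0$ uniformly there, by
\ref{B}. By \ref{C}, the same is true on the set $\max(j,k)>KN$. Thus, by
\eqref{eqn:hilbert}, the entries in these two sets form an operator whose norm tends
to zero. Every other entry has an index in $U=[0,K)\cup[K',KN]$. As $\rho_N$ is
uniformly bounded, the sum of the squared moduli of these entries is at most
\[
C\sum_{j\in U}\sum_{k\geq0}\frac1{(j+k+1)^2}\leq2C\sum_{j\in U}\frac1{j+1}
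=O(\log K)=o(\log N).
\]

\smallskip
\noindent\textit{Step 2. Expanding the matrix.}
For $z\in F$ and $\abs m\leq L^2$ define $e_{z,m}\in\ltwo$ by
\[
e_{z,m}(j)=L^{-1/2}\,\overline z^{\,j}\,j^{-1/2+i\xi_m}\quad(j\in W),\qquad
e_{z,m}(j)=0\quad(j\notin W).
\]
Let $E_N$ be the matrix with columns $e_{z,m}$. We claim that
$B_N\approx E_N(J\otimes D_N)E_N^*$. The latter matrix vanishes outside $W\times W$,
and for $j,k\in W$ its entry is
\[
\sum_{z,m}a_zd_m\,e_{z,m}(j)\,\overline{e_{\overline z,m}(k)}=p(j+k)\,b(j,k),\qquad
b(j,k)=\frac1{L\sqrt{jk}}\sum_{\abs m\leq L^2}d_m\,(j/k)^{i\xi_m}.
\]
To compare $b(j,k)$ with $1/(\pi(j+k))$, let $h(u)=1/(2\pi\cosh(u/2))$. Then
\[
\frac1{\pi(j+k)}=\frac{h(\log(j/k))}{\sqrt{jk}},\qquad
\int_\bbR h(u)e^{-i\xi u}\,du=\sech(\pi\xi).
\]
Since $h$ is a Schwartz function, Poisson's formula gives
\[
\sum_{l\in\bbZ}h(u+lL)=\frac1L\sum_{m\in\bbZ}d_m\,e^{i\xi_mu},\qquad u\in\bbR.
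\]
As $h(v)\leq e^{\pm v/2}$ for all real $v$, the terms with $l\neq0$ on the left add up
to at most $Ce^{-L/2}(e^{-u/2}+e^{u/2})$. On the right,
$\sum_{\abs m>L^2}d_m=O(Le^{-2\pi^2L})=O(1)$. Taking $u=\log(j/k)$ and dividing by
$\sqrt{jk}$, we obtain
\[
\abs{\frac1{\pi(j+k)}-b(j,k)}\leq Ce^{-L/2}\Bigl(\frac1j+\frac1k\Bigr)
+\frac C{L\sqrt{jk}}.
\]
Square this and sum over $W\times W$. Since $e^{L}=K'/K$ and
$\sum_{j\in W}j^{-1}=O(L)$, the result is
\[
\|B_N-E_N(J\otimes D_N)E_N^*\|_2^2
\leq Ce^{-L}K'\sum_{j\geq K}\frac1{j^2}
+\frac C{L^2}\Bigl(\sum_{j\in W}\frac1j\Bigr)^2=O(1).
\]

\smallskip
\noindent\textit{Step 3. The vectors are almost orthonormal.}
We have
\[
(e_{z,m},e_{w,l})=\frac1L\sum_{j\in W}\zeta^jg(j),\qquad
\zeta=\overline zw,\quad g(x)=x^{-1+i(\xi_m-\xi_l)}.
\]
Since $\abs{\xi_m-\xi_l}\leq4\pi L$, the variation of $g$ satisfies
\[
\nu:=\int_K^\infty\abs{g'(x)}dx\leq\frac{1+4\pi L}K.
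\]
If $z=w$, the sum over $W$ differs by at most $\nu$ from
\[
\int_K^{K'}g(x)\,dx=K^{i(\xi_m-\xi_l)}\int_0^Le^{2\pi i(m-l)u/L}\,du=L\delta_{ml}.
\]
If $z\neq w$, then $\zeta\neq1$, and writing $g(j)=-\int_j^\infty g'(x)\,dx$ gives
\[
\Bigl|\sum_{j\in W}\zeta^jg(j)\Bigr|
=\Bigl|\int_K^\infty g'(x)\sum_{j\in W,\ j\leq x}\zeta^j\,dx\Bigr|
\leq\frac{2\nu}{\abs{1-\zeta}}.
\]
Thus every entry of $E_N^*E_N-I$ is $O(1/K)$. This matrix has $O(L^2)$ rows and
columns, so
\[
\|E_N^*E_N-I\|=O(L^2/K)\to0.
\]
For large $N$, therefore, $V_N=E_N(E_N^*E_N)^{-1/2}$ is an isometry, and
$\|V_N-E_N\|\to0$. Since $\|J\otimes D_N\|\leq\|J\|$, it follows that
$E_N(J\otimes D_N)E_N^*\approx V_N(J\otimes D_N)V_N^*$. Together with Steps 1 and 2,
this proves the proposition.
\end{proof}

The spectrum of $J\otimes D_N$ is easy to count. For fixed $\alpha,u>0$, the inequality
$\alpha d_m>u$ is equivalent to $\abs m<\frac12L\,\sfc(u/\alpha)$. Hence
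\begin{equation}\label{eqn:count}
\lim_{N\to\infty}\frac{\#\{m:\abs m\leq L^2,\ \alpha d_m>u\}}{\log N}=\sfc(u/\alpha).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:sd}}\label{sec:sd}

\noindent\textit{Step 1. Reduction to the model operator.}
Let $\eps>0$. Choose a finite set $F$, closed under conjugation, that contains every
$z$ with $\abs{\kappa_z}>\eps$. Put $a_z=-i\kappa_z$ for $z\in F$, and
\[
\eta(v)=\omega(v)-\sum_{z\in F}a_z\gamma(\overline zv).
\]
By \eqref{eqn:gamma}, we have $\Gam(\wh\omega)=A+\Gam(\wh\eta)$ with $A$ as in
\eqref{eqn:model}, and $\abs{\kappa_z(\eta)}\leq\eps$ for all $z\in\bbT$.

Each $z\in\bbT$ thus lies in an open arc on which, except perhaps at $z$ itself,
$\eta$ is within $2\eps$ of the constant $\frac12(\eta(z+)+\eta(z-))$. Take a finite
subcover and glue these constants with a continuous partition of unity. This gives a
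continuous function within $2\eps$ of $\eta$ in $L^\infty(\bbT)$. By the Weierstrass
theorem, there is a trigonometric polynomial $q$ with $\|\eta-q\|_\infty\leq3\eps$.
Now
\begin{equation}\label{eqn:split}
\tau_N\star\Gam(\wh\omega)=\tau_N\star A+\tau_N\star\Gam(\wh q)
+\tau_N\star\Gam(\wh\eta-\wh q).
\end{equation}
The matrix $\Gam(\wh q)$ has finitely many non-zero entries, so the second term is
bounded in Hilbert--Schmidt norm, uniformly in $N$. The third term has norm at most
$3M\eps$, by \ref{A}. As the first two terms are compact and $\eps$ is arbitrary,
$\tau_N\star\Gam(\wh\omega)$ is compact.

Fix $t>0$, put $s=(3M+1)\eps$, and take $\eps$ so small that $t-s>\eps$. By
\eqref{eqn:split} and Proposition~\ref{prop:model}, Lemma~\ref{lem:pert} applies to
\[
X_N=\tau_N\star\Gam(\wh\omega),\qquad Y_N=V_N(J\otimes D_N)V_N^*.
\]

\smallskip
\noindent\textit{Step 2. Counting.}
Since $JJ^*=\diag\{\abs{a_z}^2\}$ and $V_N$ is an isometry, the non-zero singular
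values of $Y_N$ are the numbers $\abs{\kappa_z}d_m$ with $z\in F\cap\Omega$ and
$\abs m\leq L^2$. Let $\Phi(t)$ denote the right-hand side of \eqref{eqn:sd}. For
$u>\eps$ the jumps outside $F$ contribute nothing to $\Phi(u)$, so \eqref{eqn:count}
gives $\sfn(u;Y_N)/\log N\to\Phi(u)$. By Lemma~\ref{lem:pert},
\begin{equation}\label{eqn:squeeze}
\Phi(t+s)\leq\liminf_{N\to\infty}\frac{\sfn(t;X_N)}{\log N}
\leq\limsup_{N\to\infty}\frac{\sfn(t;X_N)}{\log N}\leq\Phi(t-s).
\end{equation}
Letting $\eps\to0$ and using the continuity of $\Phi$, we obtain \eqref{eqn:sd}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:sdsa}}\label{sec:sdsa}

We keep the notation of Section~\ref{sec:sd}. The operator $X_N$ is now self-adjoint.
Moreover, $\kappa_{\overline z}=-\overline{\kappa_z}$ gives
$a_{\overline z}=\overline{a_z}$, so $J$ and $Y_N$ are self-adjoint too. The matrix
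$J$ is the direct sum of the blocks
\[
(a_z),\quad z\in F\cap\{1,-1\},\qquad\text{and}\qquad
\begin{pmatrix}0&a_z\\ \overline{a_z}&0\end{pmatrix},\quad z\in F,\ \im z>0.
\]
A block of the first kind has the eigenvalue $-i\kappa_z$, and a block of the second
kind has the eigenvalues $\abs{\kappa_z}$ and $-\abs{\kappa_z}$. The positive
eigenvalues of $\pm Y_N$ are the products $\alpha d_m$, where $\alpha$ runs over the
positive eigenvalues of $\pm J$. By \eqref{eqn:count}, for $u>\eps$ we have
$\sfn_\pm(u;Y_N)/\log N\to\Phi_\pm(u)$, where $\Phi_\pm$ is the right-hand side of
\eqref{eqn:sdsa}. Lemma~\ref{lem:pert} now gives \eqref{eqn:squeeze} with $\sfn_\pm$
and $\Phi_\pm$ in place of $\sfn$ and $\Phi$. Letting $\eps\to0$ completes the
proof. \qed

\begin{remark}
Assumption \ref{A} was used only for the last term of \eqref{eqn:split}. For this
reason the argument also covers \cite[Proposition 1.3]{Fedele}. There $\Omega$ is
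finite, so we may take $F\supset\Omega$. The matrix $\Gam(\wh\eta)$ is assumed to lie
in a Schatten class $\frakS_r$, $1<r<\infty$, on which the maps
$X\mapsto\tau_N\star X$ are uniformly bounded. Cutting the Schmidt expansion of
$\tau_N\star\Gam(\wh\eta)$ at height $\eps$ splits it into an operator of norm at most
$\eps$ and one of uniformly bounded Hilbert--Schmidt norm. Lemma~\ref{lem:pert} then
applies with $s=2\eps$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
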